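\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\example}{{\bf Example: }}
\newcommand{\remark}{{\bf Remark: }}
\newcommand{\remarks}{{\bf Remarks: }}
\newcommand{\hb}{\hfill$\square$\medskip}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Cok}{{\rm Cok}}
\newcommand{\coker}{{\rm coker}\,}
\newcommand{\im}{{\rm im}\,}
\newcommand{\oc}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Scaling of generic extensions and embeddings of quiver representations}
\author{Claude}
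\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a representation $N$ of a Dynkin or extended Dynkin quiver embeds into a representation $M$ as soon as $N^r$ embeds into $M^r$ for some $r$, and that this fails for every wild quiver. This settles the saturation problem for embeddings left open by Kerkmann and Reineke. It follows that embeddings are characterized by linear inequalities of marriage type, which we list explicitly for matrix pencils. The proofs rest on a straightening algorithm in a monoid of generic extensions, which shows that passing to $r$-fold direct sums is an endomorphism of this monoid.
\end{abstract}

\section{Introduction}\label{intro}

In this paper, we determine when one representation of a Dynkin or extended Dynkin quiver is isomorphic to a subrepresentation of another.\\[1ex]
Kerkmann and Reineke \cite{KR} solved a stable form of this problem for all finite dimensional algebras. They showed that $N^r$ embeds into $M^r$ for some $r\geq1$ if and only if certain inequalities between dimensions of homomorphism spaces hold. What remains is the saturation problem: can one take $r=1$? They proved this for equioriented quivers of type $A$, showed that it fails in general, and left the other Dynkin quivers open.\\[1ex]
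We solve the problem for all quivers without oriented cycles. Over an algebraically closed field, saturation holds precisely in the Dynkin and extended Dynkin cases (the Saturation Theorem \ref{sat}). For these quivers, we obtain a min-max formula for the maximal rank of a homomorphism between two arbitrary representations (the Marriage Theorem \ref{mar}). Both results follow from a finer one: the general cokernel of a map $N^r\to M^r$ is a direct sum of $r$ general cokernels of maps $N\to M$ (the Cokernel Theorem \ref{cok}).\\[2ex]
The method is that of Reineke's work on generic extensions and the quantic monoid \cite{Re1}, \cite{Re3}. There, every word in the monoid is brought into a normal form by a straightening rule. The hypothesis of this rule is unchanged when all dimension vectors are multiplied by $r$. We deduce that forming $r$-fold direct sums commutes with generic extension (the Scaling Theorem \ref{scal}). Reflection functors then turn the formation of a general cokernel into a sequence of generic extensions, taken over different orientations of the quiver.\\[1ex]
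Two new features appear for extended Dynkin quivers. First, generic extensions depend on parameters, so we have to work in Reineke's monoid of families \cite{Re2}. Second, arbitrary regular representations lie outside the submonoid generated by the simples, which was studied by Hubery \cite{Hu} and Wolf \cite{Wo}. They require a second straightening rule (Proposition \ref{hecke}).\\[2ex]
Finding the maximal rank in a linear space of matrices is Edmonds' problem \cite{Ed}, and the embedding problem for general modules is as hard as this \cite{IKS}. In this language, we prove that rank and non-commutative rank \cite{FR} agree on all homomorphism spaces of a quiver exactly when it is not wild. The closest earlier dichotomy is due to Chindris \cite{Ch} and concerns the saturation of weights of semi-invariants. Ranks of maps between {\it general} representations were studied by Schofield \cite{Sc}. Embeddings of Kronecker modules were studied by other methods in \cite{Ha} and \cite{Sz}.\\[2ex]
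Section \ref{state} contains the statements, with an example in type $D_4$ and the case of matrix pencils. Section \ref{quiv} collects the representation theory we need, and treats regular representations by a matching argument (Lemma \ref{tube}). In section \ref{mon}, we establish the two straightening rules and prove the Scaling Theorem. Section \ref{gen} reduces cokernels to extensions and proves the Cokernel Theorem. The remaining statements are derived in section \ref{proofs}.

\section{Statement of the results}\label{state}

Let $k$ be an algebraically closed field of any characteristic, and let $Q$ be a finite connected quiver without oriented cycles. We call $Q$ {\it tame} if it is of Dynkin or extended Dynkin type, and {\it wild} otherwise. All representations are finite dimensional. We write $[X,Y]=\dim\Hom(X,Y)$ and $[X,Y]^1=\dim\Ext^1(X,Y)$, and call $X$ {\it rigid} if $[X,X]^1=0$. The letter $r$ always denotes a positive integer.

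\begin{definition} For representations $N$ and $M$, let $\rk(N,M)$ be the dimension vector whose entry at the vertex $i$ is the maximal rank of $f_i:N_i\to M_i$ for $f\in\Hom(N,M)$.
\end{definition}

A general $f$ attains all these maxima at once. So $N$ embeds into $M$ if and only if $\rk(N,M)=\dimv N$.

\begin{theorem}[Saturation]\label{sat} The following are equivalent:
\begin{enumerate}
\item[(a)] $Q$ is tame.
\item[(b)] $\rk(N^r,M^r)=r\cdot\rk(N,M)$ for all $N$, $M$ and $r$.
\item[(c)] Whenever $N^r$ embeds into $M^r$ for some $r$, then $N$ embeds into $M$.
\end{enumerate}
\end{theorem}

A {\it subfunctor at the vertex $i$} assigns to every representation $X$ a subspace $\varphi(X)\subset X_i$, such that $f_i(\varphi(X))\subset\varphi(Y)$ for all $f:X\to Y$. The function $\dim\varphi$ is additive on direct sums.

\begin{theorem}[Marriage]\label{mar} Let $Q$ be tame. Then
$$\rk(N,M)_i=\dim N_i-\max_\varphi\big(\dim\varphi(N)-\dim\varphi(M)\big),$$
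where $\varphi$ runs over the subfunctors at $i$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $N$ embeds into $M$.
\item[(b)] $[U,N]-[V,N]\leq[U,M]-[V,M]$ for every epimorphism $U\to V$.
\item[(c)] $\dim\varphi(N)\leq\dim\varphi(M)$ for every subfunctor $\varphi$ at every vertex.
\end{enumerate}
\end{theorem}

The inequalities in (b) are of the kind introduced in \cite{KR}.

\begin{corollary}\label{cons} $\;$
\begin{enumerate}
\item If $Q$ is tame and $N\oplus X$ embeds into $M\oplus X$, then $N$ embeds into $M$.
\item If $Q$ is of Dynkin type, then the pairs $(N,M)$ such that $N$ embeds into $M$ are described by finitely many homogeneous linear inequalities in the multiplicities of the indecomposable summands.
\item Let $H$ be a finite dimensional hereditary algebra over a perfect field $F$, with positive semidefinite Euler form. Let $N,M$ be finite dimensional $H$-modules with $|F|>\dim_FN$. If $N^r$ embeds into $M^r$ for some $r$, then $N$ embeds into $M$.
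\end{enumerate}
\end{corollary}

\remarks
\begin{enumerate}
\item The third part covers the non-simply laced finite and affine types.
\item The right hand side of the formula in Theorem \ref{mar} is a non-commutative rank, which is computable in deterministic polynomial time \cite{IQS}. So for representations of tame quivers given by rational matrices, the existence of an embedding can be decided in deterministic polynomial time.
\item We do not know whether saturation holds for all algebras of finite representation type.
\end{enumerate}

We now describe the monoid behind these results. Let $R_d$ be the affine space of representations of dimension vector $d$, with its action of the base change group $G_d$. A {\it family} is a closed irreducible $G_d$-stable subset of some $R_d$. Examples are $R_d$ itself and the orbit closure $\oc{X}$ of a representation $X$. For families $\cA$ and $\cB$, define
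$$\cA*\cB=\{X\,:\,\mbox{there is an exact sequence }0\to B\to X\to A\to0,\ A\in\cA,\ B\in\cB\}.$$
This is again a family, and the product $*$ is associative \cite{Re2}. Let $\cA\oplus\cB$ be the closure of the set of representations isomorphic to $A\oplus B$ with $A\in\cA$, $B\in\cB$. We write $\cA^{(r)}$ for the direct sum of $r$ copies of $\cA$; thus $\oc{X}^{(r)}=\oc{X^r}$.

\begin{definition}\label{adm} If $Q$ is of Dynkin type, the admissible families are the orbit closures. If $Q$ is of extended Dynkin type, with minimal positive imaginary root $\delta$, they are the families $\oc{X}\oplus R_\delta^{(p)}$, where $X$ is any representation and $p\geq0$.
\end{definition}

\begin{theorem}[Scaling]\label{scal} Let $Q$ be tame. If $\cA$ and $\cB$ are admissible, then so is $\cA*\cB$, and
$$\cA^{(r)}*\cB^{(r)}=(\cA*\cB)^{(r)}.$$
\end{theorem}

\remark In the Dynkin case, this says that $i\mapsto i^r$ defines an endomorphism of the quantic monoid which sends $X$ to $X^r$. That case can be read off from the straightening rule and the normal form in \cite{Re3}.\\[1ex]
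Let $\Cok(N,M)$ be the closure of the set of representations isomorphic to the cokernel of a map $N\to M$ of rank $\rk(N,M)$. This is a family.

\begin{theorem}[Cokernel]\label{cok} Let $Q$ be tame. For all $N$ and $M$, the family $\Cok(N,M)$ is admissible, and
$$\Cok(N^r,M^r)=\Cok(N,M)^{(r)}.$$
\end{theorem}

\example Let $Q$ be of type $D_4$, with the central vertex a sink. Denote indecomposables by their dimension vectors, with the central entry first, and put
$$S=(1;000),\quad U=(2;111),\quad V=(1;110)\oplus(1;101)\oplus(1;011),$$
$$I=(1;111),\quad L=(0;100)\oplus(0;010)\oplus(0;001).$$
For $a\leq2b$, the cokernel of a general map $S^a\to U^b$ is the rigid representation of dimension vector $(2b-a;b,b,b)$. It equals
$$U^{b-2a}\oplus V^a,\qquad V^{b-a}\oplus I^{2a-b},\qquad I^{2b-a}\oplus L^{a-b}$$
in the ranges $a\leq b/2$, $b/2\leq a\leq b$ and $b\leq a\leq2b$, respectively. The multiplicities are piecewise linear in $(a,b)$, and no rounding occurs.\\[2ex]
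Finally, we make Theorem \ref{mar} explicit for matrix pencils, that is, for the Kronecker quiver $1\rightrightarrows2$. Its indecomposables are $P_n$ and $I_n$ for $n\geq0$, of dimension vectors $(n,n+1)$ and $(n+1,n)$, and $T_\lambda(l)$ for $\lambda\in{\bf P}^1$ and $l\geq1$, of dimension vector $(l,l)$. Consider the following data:
\begin{itemize}
\item a function $h:{\bf N}\to{\bf N}$ such that, for some $n_0\in{\bf N}\cup\{\infty\}$, we have $h(n)=n+1$ for $n<n_0$ and $n_0\geq h(n_0)\geq h(n_0+1)\geq\ldots$; we set $h(-1)=0$;
\item functions $a_\lambda:{\bf N}\to{\bf N}$ for $\lambda\in{\bf P}^1$, with $a_\lambda(0)=0$ and $a_\lambda(l+1)-a_\lambda(l)\in\{0,1\}$, such that $\sum_\lambda\sup a_\lambda\leq\lim_{n\to\infty}h(n)$.
\end{itemize}
They define two functions $w^+,w^-$ on representations, additive on direct sums:
$$\begin{array}{|c||c|c|c|}\hline
&P_n&T_\lambda(l)&I_n\\ \hline\hline
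w^+&n+1-h(n)&l-a_\lambda(l)&n\\ \hline
w^-&0&a_\lambda(l)&h(n-1)\\ \hline
\end{array}$$

\begin{corollary}\label{pencil} A Kronecker module $N$ embeds into a Kronecker module $M$ if and only if $I_0$ occurs as a summand of $M$ at least as often as of $N$, and $w^\pm(N)\leq w^\pm(M)$ for all data $(h,(a_\lambda))$.
\end{corollary}

\section{Tame quivers and their representations}\label{quiv}

In sections \ref{quiv} to \ref{gen}, the quiver $Q$ is tame. If it is of Dynkin type, we regard all representations as preprojective, and no non-zero representation as regular or preinjective. We use the following standard facts; see \cite{ARS} and \cite{DR}, and \cite{Ka}, \cite{Ri} for (T3).

\begin{description}
\item[(T1)] Every representation is a direct sum $P\oplus T\oplus I$ of a preprojective, a regular and a preinjective one. For such representations,
$$[T,P]=[I,P]=[I,T]=0,\qquad[P,T]^1=[P,I]^1=[T,I]^1=0.$$
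The indecomposable preprojectives have a total order such that $U\leq V$ implies $[U,V]^1=0$, and $U<V$ implies $[V,U]=0$. The same holds for the preinjectives. Subrepresentations of preprojectives are preprojective, and quotients of preinjectives are preinjective. The preprojective points of $R_d$ form an open subset consisting of finitely many orbits. A representation is rigid if and only if its orbit is open.

\item[(T2)] The regular representations form an exact abelian subcategory closed under extensions. It is a direct sum of tubes, with no maps or extensions between different tubes. A tube of rank $n$ is equivalent to the category of finite dimensional ${\bf Z}/n$-graded $k[t]$-modules on which $t$ acts nilpotently, with $\deg t=1$. The words simple and semisimple, applied to regular representations, refer to this subcategory.

\item[(T3)] In the extended Dynkin case, a general point of $R_\delta$ is simple regular and lies outside any given finite set of tubes. For every $d$, we have $R_d=\oc{E}\oplus R_\delta^{(p)}$ for some $p\geq0$ and some rigid $E$, which is regular if $p>0$. In the Dynkin case, $R_d=\oc{E}$ with $E$ rigid. In particular, $[X,Y]^1=0$ for a general pair $(X,Y)\in R_d\times R_d$.

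\item[(T4)] Let $i$ be a sink of $Q$, and let $Q'$ be obtained by reversing the arrows at $i$. Denote by $S$ and $S'$ the simple representations of $Q$ and $Q'$ at $i$. Put $W=\bigoplus_{j\to i}X_j$, the sum running over the arrows of $Q$ ending in $i$. The reflection functor $\sigma^+$ from $Q$ to $Q'$ replaces $X_i$ by the kernel of $W\to X_i$. The functor $\sigma^-$ from $Q'$ to $Q$ replaces $X_i$ by the cokernel of $X_i\to W$.

The functor $\sigma^+$ is left exact and full, kills $S$, and preserves preprojectives. The functor $\sigma^-$ is right exact and kills $S'$. They are inverse equivalences between the representations without summand $S$ and those without summand $S'$. Every indecomposable preprojective is carried to a simple projective by finitely many functors $\sigma^+$.
\end{description}

A module $X$ in a tube is a direct sum of cyclic modules, and its isomorphism class is determined by the numbers
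$$c_{m,j}(X)=\dim(X/t^mX)_j\qquad(m\geq1,\ j\in{\bf Z}/n).$$
Note that $c_{m,j}(X)=[X,V]$, where $V$ is the indecomposable of length $m$ with socle in degree $j$. The existence of generic extensions in a tube is well known, see \cite{DD}. We need the following more precise statement.

\begin{lemma}\label{tube} Let $A$ and $B$ be regular. There are regular representations $K$, $C$ and $E$ such that, for every $r$, a general map $A^r\to B^r$ has kernel $K^r$ and cokernel $C^r$, and a general element of $\Ext^1(A^r,B^r)$ has middle term $E^r$.
\end{lemma}

\proof We can work in a single tube, of rank $n$. Since a tube is self-dual, it suffices to treat cokernels and extensions. Decompose $A$ and $B$ into cyclic modules, with homogeneous generators $a$ and $b$, of lengths $l_a$ and $l_b$.

The cokernel of a map $A\to B$ has generators $b$ and relations
$$t^{l_b}b=0,\qquad\sum_bt^{v_{ab}}u_{ab}(t^n)\,b=0.$$
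Here $v_{ab}$ is the least integer $\geq\max(0,l_b-l_a)$ congruent to $\deg a-\deg b$. An extension of $A$ by $B$ has generators $a,b$ and relations
$$t^{l_b}b=0,\qquad t^{l_a}a+\sum_bt^{v'_{ab}}u_{ab}(t^n)\,b=0,$$
where $v'_{ab}$ is the least integer $\geq0$ congruent to $\deg a+l_a-\deg b$. In both cases the $u_{ab}$ are arbitrary polynomials, of degree below some large bound. The space of these polynomials maps linearly onto $\Hom(A,B)$, respectively $\Ext^1(A,B)$. It suffices to prove that the general value of each $c_{m,j}$ is multiplied by $r$ when $(A,B)$ is replaced by $(A^r,B^r)$.

Let $X$ be the module so presented, and add a relation $t^mg=0$ for each generator $g$. Put $s=t^n$. Taking components of degree $j$ presents $(X/t^mX)_j$ as the cokernel of a matrix over $k[s]$, with one row for each generator $g$ and one column for each relation $\rho$. Every entry is zero, or a {\it fixed} entry $s^{w(g,\rho)}$, or a {\it variable} entry $s^{w(g,\rho)}u_{ab}(s)$. Each $u_{ab}$ occurs once, and each column has at most one fixed entry. The cokernel is killed by a power of $s$, so its dimension is the least order at $s=0$ of a minor using all rows.

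The terms of these minors correspond to injections $\pi$ from rows to columns which avoid the zero entries. The term of $\pi$ has order at least $w(\pi)=\sum_gw(g,\pi(g))$. Within a given minor, $\pi$ is determined by the variable entries it uses, since each remaining column has at most one fixed entry. So the leading coefficients of the terms are, up to sign, distinct monomials in the $u_{ab}(0)$, and they do not cancel. Hence the general value of $c_{m,j}$ is $\mu=\min_\pi w(\pi)$.

For $(A^r,B^r)$, each row and each column is repeated $r$ times. A fixed entry becomes a diagonal block and a variable entry becomes a full block, with the same exponent. Given an injection for the large matrix, let $x_{g\rho}$ be $1/r$ times the number of its entries in the block $(g,\rho)$. The matrix $(x_{g\rho})$ has row sums $1$ and column sums at most $1$. By the theorem of K\H{o}nig and Birkhoff, it is a convex combination of matrices of injections, which necessarily avoid the zero entries. So the given injection has weight at least $r\mu$. Taking $r$ copies of an optimal $\pi$ gives weight exactly $r\mu$. \hb

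\section{The monoid of admissible families}\label{mon}

Let $\cA\subset R_d$ and $\cB\subset R_e$ be families. The block triangular representations with quotient in $\cA$ and subrepresentation in $\cB$ form a trivial vector bundle over $\cA\times\cB$, and $\cA*\cB$ is the $G_{d+e}$-saturation of this bundle. So the extensions of pairs from any dense open subset of $\cA\times\cB$ are dense in $\cA*\cB$. In particular, $\cA\oplus\cB\subset\cA*\cB$, and
\begin{equation}\label{split}
\cA*\cB=\cA\oplus\cB\quad\mbox{if }[A,B]^1=0\mbox{ for some }A\in\cA,\ B\in\cB.
\end{equation}
For regular $A$ and $B$, Lemma \ref{tube} gives a regular $E$ with
\begin{equation}\label{reg}
\oc{A^r}*\oc{B^r}=\oc{E^r}\quad\mbox{for all }r.
\end{equation}

The first straightening rule is Reineke's (\cite{Re2}, \cite{Re3}); it goes back to \cite{Sc} and \cite{Bo}.

\begin{proposition}\label{str} If $[Y,X]^1=0$ for some $X\in R_d$ and $Y\in R_e$, then
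$$R_d*R_e=R_{d+e}\quad\mbox{and}\quad R_d^{(r)}*R_e^{(r)}=R_{d+e}^{(r)}.$$
Moreover, $R_d^{(r)}=R_{rd}$ for every $d$.
\end{proposition}

\proof Let $Z\subset R_{d+e}$ be the space of block triangular representations. The differential of the action map $G_{d+e}\times Z\to R_{d+e}$ at $(1,X\oplus Y)$ has cokernel $\Ext^1(Y,X)=0$. So its image $R_d*R_e$ is dense, and it is also closed. This proves the first equation. Together with (T3) and (\ref{split}), it gives $R_{rd}=R_d*\ldots*R_d=R_d^{(r)}$ for every $d$. The second equation is then the first one for $X^r$ and $Y^r$. \hb

To obtain a rule for arbitrary regular factors, we first cut them into semisimple layers.

\begin{lemma}\label{layers} Let $T$ be regular, with radical layers $T_0,\ldots,T_s$ in the category of regular representations. Then $\oc{T}=\oc{T_0}*\ldots*\oc{T_s}$.
\end{lemma}

\proof By (\ref{reg}), the right hand side equals $\oc{T'}$ for a regular $T'$ having a descending filtration with quotients $T_0,\ldots,T_s$. We compare $T$ and $T'$ in each tube. Since $T\in\oc{T'}$, semicontinuity gives $c_{m,j}(T')\leq c_{m,j}(T)$. On the other hand, $t^mT'$ lies in the $m$-th step of the filtration, so $c_{m,j}(T')\geq c_{m,j}(T)$. Thus $T'\simeq T$. \hb

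\begin{proposition}\label{hecke} Let $T$ be regular, and let $P$ be rigid and preprojective. There are a rigid preprojective $P'$ and a regular $T'$ such that
$$\oc{T^r}*\oc{P^r}=\oc{(P'\oplus T')^r}\quad\mbox{for all }r.$$
The dual statement holds for $\oc{I^r}*\oc{T^r}$, where $I$ is rigid and preinjective.
\end{proposition}

\proof Assume first that $T=\bigoplus_LL^{a_L}$ is semisimple, where $L$ runs over the simple regular representations. Put $e_L=[L,P]^1$, and write
$$T=T''\oplus T',\qquad T''=\bigoplus_LL^{\min(a_L,e_L)}.$$
An element of $\Ext^1(T,P)$ is the same as a tuple of linear maps $\Hom(L,T)\to\Ext^1(L,P)$, namely its connecting maps. Their kernels have dimension at least $a_L-e_L$. So a summand isomorphic to $T'$ splits off from every extension. The same argument for $T^r$ and $P^r$ gives
\begin{equation}\label{splitoff}
\oc{T^r}*\oc{P^r}=\big(\oc{(T'')^r}*\oc{P^r}\big)\oplus\oc{(T')^r}.
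\end{equation}

Choose an extension $0\to P\to X_0\to T''\to0$ whose connecting maps are all injective. Then $[L,X_0]=0$ for all simple regular $L$. By (T1), no preinjective maps non-trivially to $X_0$. So $X_0$ is preprojective.

Let $\Omega$ be the non-empty open set of preprojective points of $R_{\dimv X_0}$. Since $[X,T'']^1=0$ for $X\in\Omega$, the pairs $(X,g)$ with $X\in\Omega$ and $g\in\Hom(X,T'')$ form a vector bundle over $\Omega$, hence an irreducible variety. The condition that $g$ is surjective with rigid kernel is open, and it holds for $X_0\to T''$. The condition that $X$ is rigid is open, and it holds somewhere because $\Omega$ consists of finitely many orbits. So both conditions hold for some pair $(P',g)$.

Now $\ker g$ and $P$ are rigid with the same dimension vector, so they are isomorphic. Hence $\oc{(T'')^r}*\oc{P^r}$ contains the rigid representation $(P')^r$, and therefore equals $\oc{(P')^r}$. By (\ref{splitoff}), this settles the semisimple case.

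For general $T$, apply Lemma \ref{layers}; the layers of $T^r$ are the $T_m^r$. By the semisimple case and (\ref{split}), a rigid preprojective factor can be moved to the left past one layer at a time. This gives
$$\oc{T_0^r}*\ldots*\oc{T_s^r}*\oc{P^r}=\oc{(P')^r}*\oc{(T_0')^r}*\ldots*\oc{(T_s')^r},$$
with $P'$ rigid preprojective and the $T_m'$ regular, all independent of $r$. We conclude by (\ref{reg}) and (\ref{split}). The last assertion follows by passing to the opposite quiver. \hb

We now set up the straightening algorithm. A {\it letter} is a family of one of the following kinds:
\begin{itemize}
\item $\oc{U^a}$, with $U$ indecomposable preprojective,
\item $\oc{T}$ with $T$ regular, or $R_\delta^{(p)}$ (the regular letters),
\item $\oc{U^a}$, with $U$ indecomposable preinjective.
\end{itemize}
Each letter has a {\it position}. The preprojective letters come first, ordered by $U$ as in (T1). All regular letters share the next position. The preinjective letters come last, again ordered by $U$. If $\cA$ has a strictly earlier position than $\cB$, then $[A,B]^1=0$ for general $A\in\cA$, $B\in\cB$.\\[1ex]
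For a word $w=(\cA_1,\ldots,\cA_n)$ in the letters, put
$$\Pi(w)=\cA_1*\ldots*\cA_n,\quad\Sigma(w)=\cA_1\oplus\ldots\oplus\cA_n,\quad w^{(r)}=(\cA_1^{(r)},\ldots,\cA_n^{(r)}).$$
Call $w$ {\it normal} if its positions weakly increase, and {\it scalable} if $\Pi(w)$ is admissible and $\Pi(w^{(r)})=\Pi(w)^{(r)}$ for all $r$.

\begin{lemma}\label{normal} $\;$
\begin{enumerate}
\item Normal words are scalable.
\item Every admissible family equals $\Pi(w)=\Sigma(w)$ for some normal word $w$.
\item Words of length two are scalable.
\item If $\cA,\cA',\cB$ are admissible and $\cA\oplus\cB=\cA'\oplus\cB$, then $\cA=\cA'$.
\end{enumerate}
\end{lemma}

\proof By (T3) and (\ref{split}), the product of $R_\delta^{(p)}$ with any regular letter, in either order, is their direct sum. By (\ref{reg}), the regular letters of a normal word $w$ therefore multiply to some $\oc{T}\oplus R_\delta^{(p)}$ with $T$ regular, and those of $w^{(r)}$ multiply to $\oc{T^r}\oplus R_\delta^{(rp)}$. All remaining products are direct sums by (\ref{split}). This proves the first part. For the second, decompose $X$ in Definition \ref{adm} into its regular part and its preprojective and preinjective isotypic components.

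For the third part, let $(\cA,\cB)$ be a word which is not normal. If one of its letters is $\oc{T}$ with $T$ regular, then Proposition \ref{hecke} applies. Otherwise both letters are full spaces $R_d$ and $R_e$, and Proposition \ref{str} applies; the product $R_{d+e}$ is admissible by (T3).

Finally, a general member of $\oc{X}\oplus R_\delta^{(p)}$ is the direct sum of $X$ and $p$ indecomposables outside any given finite set of tubes. By the Krull--Schmidt theorem, the family determines $X$ and $p$. This implies the fourth part. \hb

{\bf Proof of Theorem \ref{scal}:} We claim that every word $w$ is scalable. We use induction on the codimension of $\Sigma(w)$ in its representation space and, for fixed codimension, on the number of pairs of letters of $w$ in strictly decreasing position. By Lemma \ref{normal}, we can assume that $w$ has two adjacent letters $\cA,\cB$ in strictly decreasing position.

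If $\cA*\cB=\cA\oplus\cB$, let $v=(\cB,\cA)$. Otherwise, let $v$ be a normal word for the admissible family $\cA*\cB$ as in the second part of Lemma \ref{normal}. In both cases $v$ is normal and $\Pi(v)=\Sigma(v)=\cA*\cB$. Let $w'$ be obtained from $w$ by substituting $v$ for $(\cA,\cB)$. Both $v$ and $(\cA,\cB)$ are scalable, so associativity gives
$$\Pi(w^{(r)})=\Pi((w')^{(r)})\quad\mbox{for all }r.$$
In the first case, $\Sigma(w')=\Sigma(w)$, and $w'$ has fewer decreasing pairs. In the second case, $\Sigma(w')$ contains $\Sigma(w)$, and the inclusion is strict by the fourth part of Lemma \ref{normal}. So $w'$ is scalable by induction, and hence so is $w$.

Now let $\cA=\Pi(u)$ and $\cB=\Pi(v)$ be arbitrary admissible families. Since $u$, $v$ and $uv$ are scalable, $\cA*\cB$ is admissible, and
$$\cA^{(r)}*\cB^{(r)}=\Pi(u^{(r)})*\Pi(v^{(r)})=\Pi((uv)^{(r)})=(\cA*\cB)^{(r)}.$$ \hb

\section{General cokernels}\label{gen}

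Suppose that representations $X_z$ of a fixed dimension vector depend algebraically on a point $z$ of an irreducible variety. The closure of the set of representations isomorphic to some $X_z$ is then a family. It does not change if $z$ is restricted to a dense open subset, and $X_z$ is a general member of it for general $z$. We use this in two ways.\\[1ex]
First, let $N$ be a representation and $\cM$ a family. Over the open subset of $\cM$ where $[N,M]$ is minimal, the pairs $(M,f)$ with $f\in\Hom(N,M)$ form a vector bundle. The cokernels of the $f$ of maximal rank define a family $\Cok(N,\cM)$. Clearly $\Cok(N,\oc{M})=\Cok(N,M)$.\\[1ex]
Second, applying a reflection functor to the general members of a family $\cM$ gives a family $\sigma^\pm\cM$. This operation commutes with direct sums. It sends $R_\delta$ to the corresponding space for the reflected quiver. Indeed, the irreducible variety of exact sequences $0\to k^{\delta_i}\to W\to k^{\delta_i}\to0$, together with arbitrary maps on the arrows away from $i$, dominates both spaces. So $\sigma^+$ and $\sigma^-$ preserve admissibility and commute with $\cM\mapsto\cM^{(r)}$.

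\begin{lemma}\label{steps} If $[N_2,N_1]^1=0$, then
$$\Cok(N_1\oplus N_2,\cM)=\Cok(N_2,\Cok(N_1,\cM)).$$
\end{lemma}

\proof The cokernel of $(f_1,f_2):N_1\oplus N_2\to M$ is the cokernel of the induced map $N_2\to\coker f_1$. Since the path algebra is hereditary, $\Ext^1(N_2,\im f_1)$ is a quotient of $\Ext^1(N_2,N_1)=0$. So
$$\Hom(N_2,M)\to\Hom(N_2,\coker f_1)$$
is surjective. A general triple $(M,f_1,f_2)$ thus yields a general map from $N_2$ to a general member of $\Cok(N_1,\cM)$. \hb

The next proposition is the step where cokernels are converted into extensions.

\begin{proposition}\label{prep} Let $N$ be preprojective, and let $\cM$ be admissible. Then $\Cok(N,\cM)$ is admissible, and
$$\Cok(N^r,\cM^{(r)})=\Cok(N,\cM)^{(r)}.$$
\end{proposition}

\proof By (T1) and Lemma \ref{steps}, we can treat the isotypic components of $N$ one after another, starting with the last. So let $N=U^a$ with $U$ indecomposable. We argue for all orientations at once, by induction on the number of reflections needed to make $U$ simple projective.

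Let $i$ be a sink, with notation as in (T4). Write $\cM=\cM'\oplus\oc{S^m}$, where $\cM'$ is admissible and its general member $M'$ has no summand $S$. Then $\sigma^+\cM=\sigma^+\cM'$ and $\sigma^-\sigma^+\cM=\cM'$.

Assume first that $U=S$. Put $b=\min(a,m)$ and $c=a-b$. We claim that
\begin{equation}\label{key}
\Cok(S^a,\cM)=\sigma^-\big(\oc{(S')^c}*\sigma^+\cM\big)\oplus\oc{S^{m-b}}.
\end{equation}
A general map $S^b\to M'\oplus S^m$ is a split monomorphism with cokernel $M'\oplus S^{m-b}$. This proves (\ref{key}) if $c=0$. If $c>0$, then $b=m$, and by Lemma \ref{steps} it remains to consider a general map $S^c\to M'$. Such a map is an arbitrary linear map $k^c\to M'_i$.

Since $M'$ has no summand $S$, we have $M'_i=W/(\sigma^+M')_i$. Since $i$ is a source of $Q'$, an extension $E$ of $(S')^c$ by $\sigma^+M'$ is given by an arbitrary linear map $g:k^c\to W$. Then
$$(\sigma^-E)_i=W/\big((\sigma^+M')_i+\im g\big).$$
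So $\sigma^-E$ is the cokernel of the map $S^c\to M'$ induced by $g$, and every map arises in this way. This proves (\ref{key}).

Replacing $(S^a,\cM)$ by $(S^{ra},\cM^{(r)})$ multiplies $m$, $b$ and $c$ by $r$. So the proposition for $U=S$ follows from (\ref{key}) and Theorem \ref{scal}, applied to $Q'$.

If $U$ is not simple projective, choose $i$ such that $\sigma^+U$ needs fewer reflections. We have $[U,S]=0$, so every $f:U^a\to M'\oplus S^m$ lands in $M'$. The map $f\mapsto\sigma^+f$ is an isomorphism of homomorphism spaces. By right exactness of $\sigma^-$, we have $\coker f\simeq\sigma^-(\coker\sigma^+f)\oplus S^m$. Therefore
$$\Cok(U^a,\cM)=\sigma^-\Cok((\sigma^+U)^a,\sigma^+\cM)\oplus\oc{S^m},$$
and the induction hypothesis applies. \hb

\begin{lemma}\label{kernel} Let $N$ be preprojective and $M$ arbitrary. There is a preprojective $K$ such that, for every $r$, a general map $N^r\to M^r$ has kernel $K^r$. Dually, if $M$ is preinjective and $N$ is arbitrary, there is a preinjective $C$ such that a general map $N^r\to M^r$ has cokernel $C^r$.
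\end{lemma}

\proof By (T1), the kernels are preprojective and fall into finitely many isomorphism classes. So there is a general kernel $K(N,M)$. Again by (T1), a preprojective $K$ is determined by the numbers $[V,K]$ for indecomposable preprojective $V$. It thus suffices to prove
$$[V,K(N^r,M^r)]=r\cdot[V,K(N,M)].$$
We use induction on the number of reflections needed to make $V$ simple projective. If $V$ is the simple projective at $i$, then $[V,K(N,M)]=\dim N_i-\rk(N,M)_i$, and the equation follows from Proposition \ref{prep} by comparing dimension vectors. Otherwise, choose a sink such that $\sigma^+V$ needs fewer reflections. We have $[V,X]=[\sigma^+V,\sigma^+X]$ for all $X$. Since $\sigma^+$ is left exact and full, we also have $\sigma^+K(N,M)\simeq K(\sigma^+N,\sigma^+M)$. So the induction hypothesis applies. \hb

{\bf Proof of Theorem \ref{cok}:} In the Dynkin case, this is Proposition \ref{prep}. In general, decompose $N=N_P\oplus N_R\oplus N_I$ and $M=M_P\oplus M_R\oplus M_I$ as in (T1), and put $N'=N_R\oplus N_I$. A map $f:N'\to M$ has only two components,
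$$f_1:N_R\to M_R\quad\mbox{and}\quad f_2:N'\to M_I.$$
Let $K=\ker f_1\oplus N_I\subset N'$. Then $\coker f=M_P\oplus C'$, with an exact sequence
$$0\to M_I/f_2(K)\to C'\to\coker f_1\to0.$$
The left hand term is preinjective and the right hand term is regular, so the sequence splits.

Since $N'/K\simeq\im f_1$ is regular, the restriction map $\Hom(N',M_I)\to\Hom(K,M_I)$ is surjective. For general $f$, the map $f_1$ is therefore general, and $f_2$ restricts to a general map $K\to M_I$. All this holds equally for $(N')^r$ and $M^r$. Apply Lemma \ref{tube} to $f_1$, and Lemma \ref{kernel} to $K\to M_I$. We obtain a representation $C$ such that
$$\Cok((N')^r,M^r)=\oc{C^r}\quad\mbox{for all }r.$$
As $[N_P,N']^1=0$, Lemma \ref{steps} gives $\Cok(N^r,M^r)=\Cok(N_P^r,\oc{C}^{(r)})$. The theorem now follows from Proposition \ref{prep}. \hb

\section{Proofs of the remaining statements of section \ref{state}}\label{proofs}

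{\bf Proof of Theorem \ref{sat}:} The family $\Cok(N,M)$ has dimension vector $\dimv M-\rk(N,M)$. So (a) implies (b) by Theorem \ref{cok}. Clearly (b) implies (c).

To see that (c) fails for wild quivers, we use the classical example of alternating $3\times3$ matrices (compare \cite{FR}, \cite{KR}). Consider the quiver with three arrows from $1$ to $2$. Let $N$ be the projective of dimension vector $(1,3)$. Let $M_1=M_2=k^3$, with the $j$-th arrow acting by the cross product $v\mapsto v\times e_j$. Then $\Hom(N,M)=M_1$, and the map corresponding to $v$ is $x\mapsto v\times x$ at the vertex $2$. It is never injective.

Now consider the map $N^2\to M^2$ given by the matrix $\left(\begin{smallmatrix}e_1&e_2\\ e_2&e_3\end{smallmatrix}\right)$. It is injective at the vertex $1$. Its kernel at the vertex $2$ is defined by
$$e_1\times x+e_2\times y=(y_3,-x_3,x_2-y_1)=0,$$
$$e_2\times x+e_3\times y=(x_3-y_2,y_1,-x_1)=0,$$
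and is therefore zero. So (c) fails for this quiver. For every wild $Q$, there is an exact fully faithful functor from the representations of the three-arrow quiver to those of $Q$ (see \cite{SS}, Chapters XVIII and XIX). Such a functor preserves and reflects injectivity, so (c) fails for $Q$. \hb

{\bf Proof of Theorem \ref{mar}:} We use the following description of the non-commutative rank (\cite{FR}, \cite{IQS}). Let $\mathfrak{B}$ be a linear space of maps $V\to V'$ between finite dimensional $k$-vector spaces. For a subspace $W\subset V$, let $\mathfrak{B}W$ be the span of its images, and put $c=\max_W(\dim W-\dim\mathfrak{B}W)$. Then, for some $r$, there is an $r\times r$ matrix with entries in $\mathfrak{B}$ whose kernel on $V^r$ has dimension $rc$.

Apply this to the image $\mathfrak{B}$ of $\Hom(N,M)$ in $\Hom_k(N_i,M_i)$. By Theorem \ref{sat}(b), we get $\rk(N,M)_i\geq\dim N_i-c$. Choose $W\subset N_i$ attaining $c$, and define a subfunctor at $i$ by
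$$\varphi_W(X)=\sum_{f\in\Hom(N,X)}f_i(W).$$
Then $W\subset\varphi_W(N)$ and $\varphi_W(M)=\mathfrak{B}W$. Hence
\begin{equation}\label{defect}
\dim N_i-\rk(N,M)_i\leq c\leq\dim\varphi_W(N)-\dim\varphi_W(M).
\end{equation}
Conversely, $\dim\ker f_i\geq\dim\varphi(N)-\dim\varphi(M)$ for every $f$ and every subfunctor $\varphi$ at $i$. This proves the formula, and with it the equivalence of (a) and (c).

For an epimorphism $U\to V$ with kernel $K$, the functor $\Hom(U,-)/\Hom(V,-)$ embeds into $\Hom(K,-)$, and so preserves monomorphisms. Thus (a) implies (b). For the converse, let $w_1,\ldots,w_s$ be a basis of $W$. Put $U=N^s$, and let $V$ be the quotient of $U$ by the subrepresentation generated by $(w_1,\ldots,w_s)$. Then $[U,X]-[V,X]=\dim\varphi_W(X)$ for all $X$. So (b) implies (a) by (\ref{defect}). \hb

{\bf Proof of Corollary \ref{cons}:} The first part follows from condition (c) of Theorem \ref{mar}, since $\dim\varphi$ is additive. For the second, note that $\dim\varphi$ is determined by its values on the finitely many indecomposables, and that these values are bounded.

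For the third part, let $k$ be an algebraic closure of $F$. As $F$ is perfect, $H\otimes_Fk$ is hereditary. So it is Morita equivalent to the path algebra of a quiver $Q$ without oriented cycles, possibly disconnected. The Galois group permutes the vertices of $Q$, preserving the numbers of arrows. Extension of scalars identifies the rational Grothendieck group of $H$ with the invariant part of that of $Q$, and it preserves the Euler form.

The adjacency matrix of the graph underlying $Q$ has a non-negative eigenvector for its largest eigenvalue. By averaging, we can take it to be invariant. The Euler form is non-negative on it, so this eigenvalue is at most $2$. Hence all components of $Q$ are tame.

By Theorem \ref{sat}, $N\otimes k$ embeds into $M\otimes k$. So some minor of size $\dim_FN$ is a non-zero polynomial on $\Hom_H(N,M)$. Its degree is less than $|F|$, so it does not vanish at all $F$-rational points. \hb

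{\bf Proof of Corollary \ref{pencil}:} A map is injective if and only if it is injective on the socle. The socle of $N$ consists of $N_2$ and of the summands $I_0$. A general map is injective on the latter exactly under the stated condition on multiplicities. By Theorem \ref{mar}, it remains to show that the functions $\dim\varphi$, for subfunctors $\varphi$ at the vertex $2$, are precisely the $w^\pm$.

At the vertex $2$, identify $P_n$ with the space $k[x,y]_n$ of binary forms of degree $n$, identify $I_{n+1}$ with its dual, and identify $T_\lambda(l)$ with $k[t]/(t^l)$, where $t$ is a local parameter at $\lambda$. The homomorphisms between indecomposables act there as follows:
\begin{itemize}
\item maps $P_n\to P_m$ are multiplications by forms, and maps $I_{m+1}\to I_{n+1}$ are their transposes;
\item maps $T_\lambda(l)\to T_\lambda(l')$ are the $k[t]$-linear maps;
\item maps $P_n\to T_\lambda(l)$ take the jet at $\lambda$ and multiply it by an element of $k[t]/(t^l)$; maps $T_\lambda(l)\to I_{n+1}$ are their transposes, for the pairing on $k[t]/(t^l)$ given by the coefficient of $t^{l-1}$ in a product;
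\item maps $P_n\to I_{m+1}$ send $f$ to $g\mapsto\xi(fg)$, for a linear form $\xi$ on $k[x,y]_{n+m}$.
\end{itemize}
Compatibility of $\varphi$ with the maps of the first kind says that $J=\bigoplus_n\varphi(P_n)$ and $J'=\bigoplus_n\varphi(I_{n+1})^\perp$ are ideals of $k[x,y]$. For the second kind, it says that $\varphi(T_\lambda(l))=(t^{a_\lambda(l)})$, where $a_\lambda(0)=0$ and $a_\lambda$ has increments $0$ and $1$. For the last two kinds, it says that
$$a_\lambda(l)\leq{\rm ord}_\lambda J,\qquad l-a_\lambda(l)\leq{\rm ord}_\lambda J',\qquad JJ'=0.$$
Here ${\rm ord}_\lambda$ is the least order of vanishing at $\lambda$, which is infinite for the zero ideal. In particular, $J'=0$ or $J=0$.

By Macaulay's theorem, the functions $h$ of section \ref{state} are exactly the Hilbert functions of the graded quotients of $k[x,y]$. A non-zero homogeneous ideal is the product of a form $g$ and an ideal of finite codimension. In this case $\deg g=\lim h$, and $g$ can be replaced by any non-zero form of the same degree without changing $h$. So the subfunctors with $J'=0$ give exactly the functions $w^+$. Those with $J=0$ give exactly the functions $w^-$, after replacing $a_\lambda(l)$ by $l-a_\lambda(l)$. \hb

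\end{document}
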